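# Self-consistent vacuum of interacting zero modes and its exact asymptotic form for a dark soliton in a condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interacting zero mode formulation of a finite-size Bose–Einstein condensate keeps the cubic and quartic terms of the zero mode operators in the unperturbed Hamiltonian. With more than one zero mode it has been solved numerically for a dark soliton, after some of those terms were discarded. We prove for any number of zero modes that the spectrum is discrete and that the counter terms exist and are unique. We then solve the untruncated dark soliton problem in the limit of large size $L$. The vacuum is unique, the low-lying levels are equally spaced, and the phase and position fluctuations behave as $g^{-3/32}L^{-7/16}$ and $g^{-3/16}L^{1/8}$, where $g$ is the coupling constant. The amplitudes are fixed by the oscillator $p^4+x^4$. The solution also gives a range of sizes in which the zero mode field is small, as the formulation requires.

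## I. INTRODUCTION

Trapped atomic condensates [1] break continuous symmetries in a finite volume, where the zero modes cannot be ignored. In the quadratic approximation each zero mode is a free particle, so that the phase of a condensate diffuses [2], and so does the position of a dark soliton [3].

Nakamura, Takahashi, and Yamanaka obtained a stationary vacuum by moving the nonlinear zero mode terms into the unperturbed Hamiltonian [4]. Linear counter terms are adjusted so that the fluctuation field has zero mean. For a single zero mode, this formulation has been extended to finite temperature [5] and applied to $\alpha$-cluster nuclei [6], with numerical, variational, and WKB methods.

The work closest to ours is Ref. [7], where Takahashi, Nakamura, and Yamanaka extended the formulation to several zero modes. For a dark soliton they kept one of the couplings between the gauge and translational modes, solved the resulting problem numerically, and fitted four power laws. The existence and uniqueness of the counter terms were assumed. To our knowledge, the coupled problem has not been solved analytically since. Bethe-ansatz studies of dark solitons [8] concern different states, which are built from eigenstates of the full gas.

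In this paper we establish the general formulation and solve the dark soliton problem with all its terms. At fixed density we obtain

$$
\Delta Q_\theta\propto g^{-3/32}L^{-7/16},\qquad \Delta Q_x\propto g^{-3/16}L^{1/8},\tag{1}
$$

together with the amplitudes, the low-lying spectrum, and the counter terms. A cubic coupling omitted in Ref. [7] turns out to contribute at leading order.

Section II treats an arbitrary number of zero modes. Section III contains the solution for the dark soliton and compares it with Ref. [7]. Section IV is a summary.

## II. VACUUM OF MULTIPLE ZERO MODES IN QUANTUM FIELD THEORY

We consider bosons of mass $m$ with contact interaction $g>0$ and set $\hbar=1$. Let $\xi$ solve the Gross–Pitaevskii equation. Let $f_i$ and $h_i$ $(i=1,\dots,M)$ be the zero modes of the Bogoliubov–de Gennes (BdG) equation and their adjoint functions, with inverse "masses" $I_i$ of either sign. The zero mode field and Hamiltonian of Ref. [7] are

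$$
\varphi_0=\sum_i(-iQ_if_i+P_ih_i),\qquad [Q_i,P_j]=i\delta_{ij},\tag{2}
$$

$$
H(\lambda)=H_{\rm z}-\lambda\cdot Z,\qquad
H_{\rm z}=\sum_i\frac{I_i}{2}P_i^2+g\int\Big[\xi\varphi_0^{\dagger2}\varphi_0+\xi^*\varphi_0^\dagger\varphi_0^2+\frac12\varphi_0^{\dagger2}\varphi_0^2\Big].\tag{3}
$$

Here $Z=(Q_i,P_i)$, and $\lambda=(\delta\nu_i,\delta\mu_i)\in\mathbb R^{2M}$ collects the counter terms. We assume that $\xi,f_i,h_i\in L^2\cap L^4$ and that the $2M$ functions $if_j,h_j$ are linearly independent over $\mathbb R$. The letters $c$ and $C$ denote positive constants that may change from line to line.

It is useful to introduce

$$
\gamma(x)=[\varphi_0(x),\varphi_0^\dagger(x)],\qquad \rho_1=\xi^*\varphi_0+\xi\varphi_0^\dagger,\qquad \rho=\rho_1+\tfrac12\{\varphi_0,\varphi_0^\dagger\}.
$$

For $\psi=\xi+\varphi_0$ one has $\psi^{\dagger2}\psi^2=\psi^\dagger\psi(\psi^\dagger\psi-\gamma)$. Subtracting the terms of degree at most two in $\varphi_0$ gives the identity

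$$
H_{\rm z}=\sum_i\frac{I_i}{2}P_i^2+\frac g2\int\Big[(\rho-\gamma)^2-\rho_1^2-\frac{\gamma^2}{4}\Big].\tag{4}
$$

### A. DISCRETE SPECTRUM

A symmetric polynomial in $Z$ is an integral of coherent-state projectors against a real polynomial weight with the same top-degree part. This weight is its anti-Wick symbol [9], and a lower bound on the weight is a lower bound on the operator.

The top-degree part of $H(\lambda)$ is $(g/2)\int|\varphi_0|^4$, evaluated at a classical point $z\in\mathbb R^{2M}$. By linear independence and homogeneity it is at least $c|z|^4$. With $\mathcal N=1+Z\cdot Z$ we therefore have, on the Schwartz space,

$$
c\,\mathcal N^2-C\le H(\lambda)\le C\mathcal N^2 .\tag{5}
$$

The Friedrichs extension of $H(\lambda)$ thus has the form domain of $\mathcal N^2$ and a compact resolvent. Its spectrum is discrete and bounded below, whatever the signs of the $I_i$.

### B. COUNTER TERMS

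We call a density matrix a *vacuum* if it is supported on the lowest eigenspace of $H(\lambda)$ and satisfies $\langle Z\rangle=0$. For a nondegenerate ground state this is the definition in Ref. [7]. Let $E(\lambda)$ be the lowest eigenvalue.

*A vacuum exists for exactly one value $\lambda_*$, which is the unique maximizer of $E$. The vacua are precisely the minimizers in*

$$
E(\lambda_*)=\min\{\langle H_{\rm z}\rangle:\ \langle Z\rangle=0\}.\tag{6}
$$

The proof adapts the convexity argument of density functional theory [10]. The function $E$ is finite and concave. A coherent state centered at $\lambda/|\lambda|$ gives $E(\lambda)\le C-|\lambda|$, so a maximizer $\lambda_*$ exists.

By degenerate perturbation theory, the one-sided derivative of $E$ at $\lambda_*$ in a direction $\mathbf n$ is $-\max\langle\mathbf n\cdot Z\rangle$, with the maximum taken over ground states. This derivative is nonpositive for every $\mathbf n$. No hyperplane therefore separates the origin from the compact convex set of values of $\langle Z\rangle$ in ground-state density matrices. Hence a vacuum exists at $\lambda_*$.

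If $\lambda$ admits a vacuum, every state with $\langle Z\rangle=0$ obeys $\langle H_{\rm z}\rangle=\langle H(\lambda)\rangle\ge E(\lambda)$, with equality exactly for the vacua. This proves Eq. (6). It also shows that two such values $\lambda,\lambda'$ have a common ground state, which is then an eigenvector of $(\lambda-\lambda')\cdot Z$. A nonzero real combination of the $Q_i$ and $P_i$ has no eigenvector, so $\lambda=\lambda'$.

### C. POSITIVE AND NEGATIVE "MASSES"

As a first use of Eq. (6), consider a homogeneous condensate of $N_0$ atoms with its single zero mode. Equation (4) shows that $H_{\rm z}$ is a positive multiple of $(\Pi-1)^2$ plus a constant, where

$$
\Pi=P+N_0Q^2+P^2/4N_0 .
$$

Put $d=\langle Q^2\rangle$. The constraint $\langle Q\rangle=\langle P\rangle=0$ gives $\langle\Pi\rangle\ge N_0d$ and $\langle[Q,\Pi]\rangle=i$. The uncertainty relation then yields

$$
\langle(\Pi-1)^2\rangle\ge(N_0d-1)_+^2+1/4d .
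$$

For $d$ of order $N_0^{-2/3}$, a Gaussian of variance $d$ multiplied by $\exp[iN_0(dQ-Q^3/3)]$ satisfies the constraint and attains this bound to leading order. Minimizing over $d$, we find

$$
N_0^{1/3}\Delta Q\to2^{-1/2}\qquad(N_0\to\infty).\tag{7}
$$

The ratio to the variational estimate $24^{-1/6}N_0^{-1/3}$ of Ref. [4] is $3^{1/6}$. This identifies the constant $1.20$ found numerically there.

A negative "mass" behaves differently. Take the mean-field limit $\xi\to\sqrt N\xi$, $g\to g/N$, which leaves the BdG equation unchanged, and keep $f_i,h_i,I_i$ fixed. *If some $I_j<0$, every vacuum satisfies, for large $N$,*

$$
\int\langle\varphi_0^\dagger\varphi_0\rangle\ge cN .\tag{8}
$$

To prove this, use in Eq. (6) the equal mixture of two coherent states centered at $P_j=\pm\tau\sqrt N$. The cubic terms cancel, and the energy is at most $N(I_j\tau^2/2+C\tau^4)+C$. For small fixed $\tau$ this is below $-cN$. On the other hand, Eq. (4) gives $H_{\rm z}\ge-C\mathcal N$ uniformly in $N$, so $\langle\mathcal N\rangle\ge cN$ in a vacuum. Equation (8) follows from $\int\varphi_0^\dagger\varphi_0\ge c\,\mathcal N-C$.

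## III. APPLICATION TO DARK SOLITON IN LARGE SYSTEM

Let $n_0$ be the bulk density and $\kappa=\sqrt{mgn_0}$. We write $y=\kappa x$, $t=\tanh y$, $s=1-t^2$, and $w=t+ys$. The soliton on $|x|\le L/2$ is described by

$$
\xi=f_\theta=\sqrt{n_0}\,t,\quad f_x=i\frac{d\xi}{dx},\quad h_\theta=\frac{w}{2\sqrt{n_0}L},\quad h_x=\frac{i}{4\sqrt{n_0}},\quad I_\theta=\frac gL,\quad I_x=-\frac{g}{4\kappa}.\tag{9}
$$

These are the data of Ref. [7], except that a factor $\sqrt g$ in $h_\theta$ and the sign of $h_x$ printed there have been corrected. The corrections are required by the stated $I_i$ and by the normalization $2\int h_i^*f_i=1$, which holds for large $\kappa L$. Equations (3) and (9) define the model, and no term of it will be discarded.

There are two dimensionless parameters, $\ell=\kappa L$ and $r=n_0/\kappa$. We study the limit

$$
r\,\ell^{-3/4}\to0,\qquad r\,\ell^{1/4}\to\infty .\tag{10}
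$$

It includes $L\to\infty$ at fixed $g$ and $n_0$. Below, $o(1)$ refers to this limit, $\simeq$ means that the ratio of the two sides tends to one, and $c,C$ are independent of $r$ and $\ell$.

### A. FULL ZERO MODE HAMILTONIAN

With $\alpha=\int_{-\infty}^\infty s^4dy=32/35$, define

$$
a^2=\frac{(\ell/\alpha)^{1/4}}{4r},\quad v^2=\frac{(\alpha/\ell)^{1/4}}{4r},\quad \beta=\frac{v^2}4,\quad\sigma=\frac1{\beta\ell},\quad \epsilon=\frac1{r\ell v^3}=\frac{4a}{\ell v^2}.\tag{11}
$$

The limit (10) is equivalent to $\sigma,\beta\to0$. It implies $\ell\to\infty$ and $\epsilon^2=4\sigma/\sqrt{\alpha\ell}\to0$. We rescale the operators as

$$
Q_x=\frac a\kappa A,\quad P_x=4n_0vV,\quad Q_\theta=vU,\quad P_\theta=r\ell v^2B,
$$

so that $[A,V]=i$, $[U,B]=i\epsilon$, and

$$
\varphi_0/\sqrt{n_0}=asA+\tfrac12v^2wB+iv(V-tU).\tag{12}
$$

Following Sect. II C, we put

$$
T=U^2+\beta B^2,\qquad \Pi=B+T\ge-1/4\beta .
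$$

The parts of $\rho/n_0v^2$ that are even and odd in $y$ are

$$
\begin{aligned}
\rho_{\rm e}&=V^2+\Pi+\sqrt{\ell/\alpha}\,s^2A^2+(tw-1)\Pi-yts\,U^2+ysw\,\beta B^2,\\
\rho_{\rm o}&=\frac{2a}{v^2}ts\,A+a\,sw\,AB-2t\,UV .
\end{aligned}\tag{13}
$$

We also have $\gamma/n_0=(s/2+tw/\ell)/r$. In the energy unit $\mathcal E=gn_0^2Lv^4/2$, and up to a constant, Eq. (4) becomes

$$
\mathsf H=B^2-\sigma V^2+\frac1\ell\int_{-\ell/2}^{\ell/2}\!dy\Big[\rho_{\rm e}^2+\rho_{\rm o}^2-\frac{4a^2}{v^4}t^2s^2A^2-t^2w^2B^2-4\Big(\frac\ell\alpha\Big)^{1/4}\Big(s+\frac{2tw}\ell\Big)\rho_{\rm e}\Big].\tag{14}
$$

This operator is invariant under the unitary map $(A,V)\to(-A,-V)$ and the antiunitary map $(U,V)\to(-U,-V)$. The counter terms are unique, so those of $A$, $V$, and $U$ vanish. It remains to study $\mathsf H-\lambda B$ with a scalar $\lambda$.

The coefficients of the last four terms of $\rho_{\rm e}$ decay exponentially in $y$, as do $s$, $1-t^2$, and $1-t^2w^2$. We expand Eq. (14) and replace $B$ by $\Pi-T$ in the term $A^2B$. The result is

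$$
\mathsf H=K+\Pi G+\Pi^2+4U^2V^2+\mathcal R,\tag{15}
$$

where

$$
\begin{aligned}
K&=A^4+V^4-c_1\ell^{-1/4}A^2-\sigma V^2+O(\ell^{-1/2})\big[A^4,\{A^2,V^2\},A^2,V^2\big],\\
G&=2V^2+O(\ell^{-1/2})\big[A^2,1\big]+O(\ell^{-1})\big[V^2\big],\\
\mathcal R&=O(\ell^{-1})\big[\{Y',Y''\},V^2Y\big]+O(\ell^{-1/2})\big[A^2Y,Y\big]\\
&\quad+O(\epsilon)\big[U\{A,V\}\big]+O(\epsilon\beta)\big[\{AB,UV\}\big].
\end{aligned}\tag{16}
$$

Here $O(\delta)[\cdots]$ is a real linear combination of the listed operators with coefficients bounded by $C\delta$. The operator $Y$ runs over $U^2,\beta B^2$, and $Y',Y''$ run over $\Pi,U^2,\beta B^2$. The constant $c_1=64/(15\alpha^{3/4})$ comes from the last term of Eq. (14).

Equation (15) suggests a Born–Oppenheimer separation, with $(A,V)$ fast and $(U,B)$ slow. The corrections to $A^4+V^4$ can exceed the slow energy scale $\epsilon$, so we keep them inside $K$.

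### B. TRANSLATIONAL ZERO MODE

The leading fast Hamiltonian is $K_0=A^4+V^4$, whose spectrum has been studied in connection with quartic dispersion [11]. We need a few rigorous bounds on it. In the harmonic oscillator basis $|j\rangle$, its nonzero elements are

$$
\langle j|K_0|j\rangle=3j^2+3j+\tfrac32,\qquad \langle j+4|K_0|j\rangle=\tfrac12\sqrt{(j+1)(j+2)(j+3)(j+4)}
$$

and their transposes. For a state with components $x_j$, each off-diagonal pair contributes at least

$$
-\tfrac14(j+1)(j+2)|x_j|^2-(j+3)(j+4)|x_{j+4}|^2 .
$$

Hence $K_0\ge{\rm diag}(d_j)$, with

$$
d_0=1,\quad d_1=6,\quad d_2=16.5,\quad d_3=32.5,\quad d_j=\tfrac74j^2+\tfrac{13}4j+1\ \ (j\ge4).\tag{17}
$$

The lowest eigenvalue satisfies $e_0\le\langle0|K_0|0\rangle=3/2$. By Eq. (17) it is nondegenerate, the odd levels are at least $6$, and the excited even levels are at least $16.5$. The ground state $\chi_0$ contains only $j\equiv0\pmod4$, so it is invariant under the Fourier transformation. Define

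$$
\eta=\langle V^2\rangle_{\chi_0}=\langle A^2\rangle_{\chi_0},\qquad
\zeta=1-4\big\langle(V^2-\eta)(K_0-e_0)^{-1}(V^2-\eta)\big\rangle_{\chi_0},\tag{18}
$$

with the inverse taken on the complement of $\chi_0$. We have $\eta=\frac12+\langle j\rangle$, $1+10\langle j\rangle\le e_0$, and $\langle V^4\rangle_{\chi_0}=e_0/2$. It follows that

$$
\tfrac12\le\eta\le0.55,\qquad \|(V^2-\eta)\chi_0\|^2\le\tfrac12,\qquad \tfrac{13}{15}\le\zeta<1 .\tag{19}
$$

Solving the three-term recursions by hand with the first few basis states gives $\chi_0\propto|0\rangle-0.0422|4\rangle+0.0041|8\rangle-\cdots$, and $e_0\approx1.397$, $\eta\approx0.507$, $\zeta\approx0.903$. These decimal values are not used in the proofs.

The difference $K-K_0$ is $o(1)$ relative to $K_0$ as a quadratic form, and it preserves parity. The eigenvalues of $K$ in each parity sector therefore converge to those of $K_0$. Its ground state $\chi$, with energy $e$, converges to $\chi_0$ in the form norm. We set

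$$
\bar\lambda=\langle G\rangle_\chi\to2\eta,\qquad \mathcal F(z)=K-e+z(G-\bar\lambda)+z^2 .
$$

The family $\mathcal F(z)$ is a fourth-order analogue of the Montgomery operators [12].

A superscript $\perp$ will denote projection off $\chi$. Let

$$
\|\phi\|_*^2=\langle\phi,(1+A^4+V^2+\ell^{-1}V^4)\phi\rangle,\qquad
W(z)=\begin{cases}z^2,&z\ge-1,\\|z|,&z<-1.\end{cases}
$$

Since $\sigma\beta\ell=1$, we have on the spectrum of $\Pi$

$$
z^2/\ell\le(\sigma+\ell^{-1})W(z).\tag{20}
$$

The central estimate is that, *sufficiently far along the limit (10), and for all $z\ge-1/4\beta$,*

$$
\langle\phi,\mathcal F(z)\phi\rangle\ge c\big[W(z)\|\phi\|^2+\|\phi^\perp\|_*^2\big].\tag{21}
$$

It excludes any competing minimum at $z\ne0$.

First let $|z|\ge R$, with $R$ a large constant. Put $S=V^2+z$ and

$$
D=\|A^2\phi\|^2+\|S\phi\|^2+W(z)\|\phi\|^2 .
$$

From $V^2=S-z$ and Eq. (20) we get $\|V\phi\|^2\le CD$ and $\ell^{-1}\|V^2\phi\|^2=o(1)D$. The Schwarz inequality applied to Eq. (16) then gives

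$$
\langle\mathcal F(z)\rangle_\phi=\langle A^4+S^2-\bar\lambda z-e\rangle_\phi+o(1)D .
$$

For $z\le-R$ we have $-\bar\lambda z-e\ge|z|/2$. For $z\ge R$, the term $S^2\ge z^2$ dominates $\bar\lambda z+e$. In both cases $\langle\mathcal F\rangle_\phi\ge cD$. This implies Eq. (21), because $\|\phi^\perp\|_*^2\le CD$.

Now let $|z|\le R$. Take a unit vector orthogonal to $\chi$ and of definite parity, and let $J$ be its expectation value of $K_0$. Then $J\ge16.5-o(1)$ in the even case and $J\ge6-o(1)$ in the odd case. Moreover,

$$
\langle\mathcal F(z)\rangle=F_0+o(1)J,\qquad F_0=J-e_0+2z(\langle V^2\rangle-\eta)+z^2 .
$$

For $z\ge0$ we have $F_0\ge J-e_0-\eta^2$. For $z\le0$, the bound $\langle V^2\rangle\le\sqrt J$ gives

$$
F_0\ge(\sqrt J-|z|)^2+2\eta|z|-e_0\ge2\eta\sqrt J-\eta^2-e_0 .
$$

By Eq. (19), both cases yield $F_0\ge\sqrt J-7/4$. This is eventually larger than $2.3$ for even vectors and $0.6$ for odd ones. We also have $F_0\ge J/2-C$. A convex combination of the two bounds gives $\langle\mathcal F\rangle\ge2.2+cJ$ in the even case and $\langle\mathcal F\rangle\ge cJ$ in the odd case.

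The odd sector decouples from $\chi$. For even $\phi=b\chi+\phi^\perp$, Eq. (19) gives $\|(G-\bar\lambda)\chi\|^2\le2+o(1)$, so

$$
\langle\mathcal F(z)\rangle_\phi\ge|zb|^2-2\sqrt{2.1}\,|zb|\,\|\phi^\perp\|+2.2\|\phi^\perp\|^2+c\|\phi^\perp\|_*^2 .
$$

The first three terms form a positive definite quadratic form in $|zb|$ and $\|\phi^\perp\|$. This completes the proof of Eq. (21).

### C. COUPLING TERMS

For a normalized state $\Psi=f\otimes\chi+\Psi^\perp$ of both modes, define

$$
X=\|\Psi^\perp\|_*^2+\big\langle W(\Pi)+T+U^2V^2\big\rangle_\Psi .
$$

We show that, uniformly in $\Psi$,

$$
|\langle\mathcal R\rangle_\Psi|\le o(1)(X+\epsilon).\tag{22}
$$

Equation (20) gives $\ell^{-1}\|\Pi\Psi\|^2\le o(1)X$. Also $\ell^{-1}\|B\Psi\|^2\le\sigma\langle T\rangle$, so $\ell^{-1}\|T\Psi\|^2\le o(1)X$. The identity $\{U^2,B^2\}=2UB^2U-2\epsilon^2$ implies $U^4+\beta^2B^4\le T^2+2\beta\epsilon^2$. Hence

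$$
\ell^{-1}\|Y'\Psi\|^2\le o(1)(X+\epsilon),\tag{23}
$$

which bounds the terms $\{Y',Y''\}$. The terms $Y$ are bounded by $\ell^{-1/2}\langle T\rangle$.

Next let $F$ be $A^2$ or $\ell^{-1/2}V^2$. The operators $F$ and $Y$ are nonnegative and commute, and $Y$ commutes with the projector on $\chi$. Splitting $\Psi$ into its two components, we obtain

$$
\ell^{-1/2}\langle FY\rangle\le C\ell^{-1/2}\langle T\rangle+2\|F\Psi^\perp\|\,\ell^{-1/2}\|Y\Psi\|\le o(1)(X+\epsilon).\tag{24}
$$

The last two terms of $\mathcal R$ are bounded by $C\epsilon\|A\Psi\|\sqrt X$ and $C\epsilon\beta\|AB\Psi\|\sqrt X$. For the first, $\|A\Psi\|^2\le C(1+X)$ gives the bound $C\sqrt\epsilon\,(X+\epsilon)$. For the second,

$$
\epsilon^2\beta^2\|AB\Psi\|^2=4\alpha^{-1/2}\sigma\beta\,\ell^{-1/2}\langle A^2\beta B^2\rangle,
$$

and Eq. (24) applies. This proves Eq. (22).

Write $\lambda=\bar\lambda+\sqrt\epsilon\,u$ with $u$ bounded, and let $\mathsf h_u=(\mathsf H-\lambda B-e)/\epsilon$. Since $B=\Pi-T$, we have exactly

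$$
\epsilon\,\mathsf h_u=\mathcal F(\Pi)+\bar\lambda T+4U^2V^2-\sqrt\epsilon\,uB+\mathcal R .\tag{25}
$$

The operator $\Pi$ commutes with $A$ and $V$, so Eq. (21) can be used at each point of its spectrum. The term containing $u$ is controlled by $\sqrt\epsilon|z|\le\delta W(z)+\epsilon/4\delta$, valid for $\sqrt\epsilon\le\delta$, with $\delta$ small and fixed. We conclude that

$$
\epsilon\langle\mathsf h_u\rangle\ge cX-C\epsilon .\tag{26}
$$

### D. GAUGE ZERO MODE AND VACUUM

Put $U=\sqrt\epsilon\,q$ and $B=\sqrt\epsilon\,p$, so that $[q,p]=i$. We prove that, as $u\to u_\infty$ along the limit (10), each eigenvalue of $\mathsf h_u$ converges to the corresponding eigenvalue of

$$
h=\zeta p^2+6\eta\,q^2-u_\infty p .\tag{27}
$$

For the upper bound, take a normalized Schwartz function $f(q)$ and the trial state

$$
\Psi=f\otimes\chi-\sqrt\epsilon\;pf\otimes(K-e)^{-1}(G-\bar\lambda)\chi .
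$$

It has $X=O(\epsilon)$, so $\mathcal R$ does not contribute in the limit. After division by $\epsilon$, the first three terms of Eq. (25) tend to $\zeta\|pf\|^2$, $2\eta\|qf\|^2$, and $4\eta\|qf\|^2$. Thus $\langle\mathsf h_u\rangle_\Psi\to\langle h\rangle_f$, uniformly for $f$ in a fixed finite-dimensional space.

For the lower bound, take normalized states $\Psi=f\otimes\chi+\Psi^\perp$ with $\langle\mathsf h_u\rangle$ bounded. Equation (26) gives $X=O(\epsilon)$. With $\tilde T=q^2+\beta p^2$ and $\tilde p=\Pi/\sqrt\epsilon=p+\sqrt\epsilon\,\tilde T$, this implies

$$
\|\Psi^\perp\|_*^2\le C\epsilon,\qquad\langle\tilde T\rangle\le C,\qquad\big\langle\min(\tilde p^2,|\tilde p|/\sqrt\epsilon)\big\rangle\le C .\tag{28}
$$

The last two bounds hold for $f$ as well as for $\Psi$.

We must compare $\tilde p$ with $p$. Since $i[p,\tilde T]=i[\tilde p,\tilde T]=2q$, the quantity $\|\tilde T^{1/2}f\|$ grows by at most $|\tau|$ under either $e^{i\tau p}$ or $e^{i\tau\tilde p}$. Duhamel's formula then gives

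$$
\big|\langle f,(e^{i\tau\tilde p}-e^{i\tau p})f\rangle\big|\le C\sqrt\epsilon\,|\tau|(1+|\tau|)^2 .\tag{29}
$$

Equations (28) and (29) imply $\|e^{i\tau p}f-f\|^2\le C|\tau|$ for $|\tau|\le1$, and $\|qf\|\le C$. By the Kolmogorov–Riesz criterion, a subsequence of the $f$ converges in norm to some $f_\infty$, and $\Psi\to f_\infty\otimes\chi_0$.

By Eq. (29), the distribution of $\tilde p$ converges weakly to that of $p$ in $f_\infty$. The last bound in Eq. (28) gives uniform integrability, so

$$
\langle p\rangle_\Psi=\langle\tilde p\rangle_\Psi-\sqrt\epsilon\langle\tilde T\rangle_\Psi\to\langle p\rangle_{f_\infty}.
$$

Fix $\Lambda>0$. For $|z|\le\Lambda\sqrt\epsilon$, we have $\mathcal F(z)\ge(1-o(1))(K-e)$ on the complement of $\chi$. Minimizing over that component gives

$$
\mathcal F(z)\ge(\zeta-o(1))z^2|\chi\rangle\langle\chi| .
$$

For the other values of $z$ we use $\mathcal F(z)\ge0$. Letting $\Lambda\to\infty$ at the end, and using weak lower semicontinuity for the other two terms, we obtain

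$$
\begin{gathered}
\liminf\epsilon^{-1}\langle\mathcal F(\Pi)\rangle\ge\zeta\|pf_\infty\|^2,\\
\liminf\langle q^2\rangle\ge\|qf_\infty\|^2,\qquad\liminf\langle q^2V^2\rangle\ge\eta\|qf_\infty\|^2 .
\end{gathered}\tag{30}
$$

Hence $\liminf\langle\mathsf h_u\rangle\ge\langle h\rangle_{f_\infty}$.

Apply this to linear combinations of the lowest $k+1$ eigenvectors of $\mathsf h_u$, whose limits are orthonormal. Together with the upper bound, the min–max principle proves the convergence of the $k$th eigenvalue.

We can now fix the counter term. The lowest eigenvalue of $\mathsf h_u$ is concave in $u$ and converges pointwise to $\sqrt{6\eta\zeta}-u^2/4\zeta$. Its maximizer $u_*$ therefore tends to zero, and by Sect. II B it is the self-consistent value.

At $u=u_*$ the eigenvalues tend to $(2k+1)\sqrt{6\eta\zeta}$. The ground state is thus eventually nondegenerate, and it is the unique vacuum. Up to a phase it converges to $f_0\otimes\chi_0$, where $f_0$ is the Gaussian ground state of $\zeta p^2+6\eta q^2$. Because the total energy converges, each inequality in Eq. (30) becomes a limit with equality. With Eq. (28), the vacuum therefore has

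$$
\langle q^2\rangle\to\tfrac12\sqrt{\zeta/6\eta},\qquad\langle A^2\rangle\to\eta,\qquad\langle V^2\rangle\to\eta .\tag{31}
$$

### E. STANDARD DEVIATIONS AND SIZE DEPENDENCE

Restoring the units gives our main result. *In the limit (10), the untruncated Hamiltonian has a unique vacuum, which is a pure state. The only nonzero counter term is $\delta\mu_\theta$, and*

$$
\begin{aligned}
\Delta Q_\theta&\simeq(\zeta/6\eta)^{1/4}\alpha^{-1/16}\;r^{-1/4}\ell^{-7/16},\\
\kappa\,\Delta Q_x&\simeq\tfrac12\eta^{1/2}\alpha^{-1/8}\;r^{-1/2}\ell^{1/8},\qquad \Delta Q_x\Delta P_x\to\eta,\\
E_k-E_0&\simeq\tfrac k2\sqrt{6\eta\zeta}\,\alpha^{1/8}\;gn_0\,r^{-1/2}\ell^{-1/8}\qquad(k\ge1\text{ fixed}),\\
\delta\mu_\theta&\simeq\tfrac14\eta\,\alpha^{1/4}\;gn_0\,r^{-1}\ell^{-1/4}.
\end{aligned}\tag{32}
$$

The amplitudes of $\Delta Q_\theta$, $\kappa\Delta Q_x$, and the level spacing are approximately $0.742$, $0.360$, and $0.820$.

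At fixed $m$ and $n_0$ we have $r\propto g^{-1/2}$ and $\ell\propto g^{1/2}L$, which yields Eq. (1). The table compares the magnitudes of the exponents with the fits of Ref. [7], which were made for the truncated Hamiltonian at finite size.

| Dependence | Eq. (32) | Fit in Ref. [7] |
|---|---|---|
| $\Delta Q_\theta$ on $g$ | $3/32=0.09375$ | $0.092$ |
| $\Delta Q_x$ on $g$ | $3/16=0.1875$ | $0.192$ |
| $\Delta Q_\theta$ on $L$ | $7/16=0.4375$ | $0.440$ |
| $\Delta Q_x$ on $L$ | $1/8=0.125$ | $0.115$ |

The interaction retained in Ref. [7] is $6U^2V^2$ in our units. The omitted cubic term $P_\theta P_x^2$ is the part $2BV^2$ of $\Pi G$. It is not a small correction, since it produces both the factor $\zeta<1$ and the leading value of $\delta\mu_\theta$.

The largest difference in the table is in the last row, where the approach to the limit is slow. At fixed $r$, Eq. (28) gives $\langle A^2\rangle=\langle A^2\rangle_\chi+O(\ell^{-5/16})$. First-order perturbation theory in the term $-c_1\ell^{-1/4}A^2$ of $K$, together with the Fourier invariance of $\chi_0$, then gives

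$$
\kappa\,\Delta Q_x=a\sqrt\eta\,\Big[1+\frac{(1-\zeta)c_1}{4\eta}\,\ell^{-1/4}+O(\ell^{-5/16})\Big].\tag{33}
$$

The coefficient of $\ell^{-1/4}$ is about $0.22$. At $\ell=10^3$, the two explicit terms have a logarithmic slope of $0.116$. The agreement with the fit is only indicative, because the remainder is not controlled numerically at that size.

Finally, we examine whether the zero mode field is small. Equations (12), (28), and (31) give

$$
\frac{\langle\varphi_0^\dagger\varphi_0\rangle_{x=0}}{n_0}\simeq\eta a^2=\frac{\eta}{4r}\Big(\frac\ell\alpha\Big)^{1/4},\qquad
\sup_x\frac{\langle\varphi_0^\dagger\varphi_0\rangle}{n_0}\le Ca^2 .\tag{34}
$$

As $L\to\infty$ at fixed $g$ and $n_0$, the density at the soliton center diverges as $L^{1/4}$. The unperturbed vacuum therefore has no physically acceptable infinite-size limit. Within the regime (10), the zero mode density is uniformly small exactly when

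$$
(n_0/\kappa)^{4/3}\ll\kappa L\ll(n_0/\kappa)^4 .\tag{35}
$$

This window is wide for weak coupling, where $n_0/\kappa$ is large. In the different limit $r\to\infty$ at fixed $\ell$, Eq. (8) applies because $I_x<0$, and the depleted fraction stays bounded away from zero.

## IV. SUMMARY

For any number of zero modes, the interacting zero mode Hamiltonian has a discrete spectrum and unique counter terms, and its vacuum minimizes the energy among states with zero mean field. This principle gives the exact amplitude of the single-mode phase fluctuation in a homogeneous condensate. It also shows that a negative "mass" causes macroscopic depletion in the mean-field limit.

For the dark soliton we solved the coupled problem in the limit (10) without truncation. The translational mode occupies the ground state of $A^4+V^4$, and the gauge mode becomes a harmonic oscillator whose mass and spring constant are set by that state. Equation (32) replaces the fitted power laws by exact ones, and Eq. (35) gives sizes for which the zero mode field is small.

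These results concern the unperturbed zero mode Hamiltonian; its coupling to the excited BdG modes has not been estimated. We have not excluded a degenerate ground state at general parameters, and the crossover at $\kappa L\sim(n_0/\kappa)^{4/3}$ remains to be solved.
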